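\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pr}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}
\title{Gromov-Witten invariants and the canonical volume of resolved varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
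\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties below are complex. Cohomology is taken with rational coefficients, and a divisor or a curve is denoted by the same symbol as its cohomology class.

\subsection{Symplectic structures and the minimal model program}
The degeneration formula for Gromov-Witten invariants was proved in symplectic geometry by A.M. Li and Y. Ruan \cite{LR} and by E.N. Ionel and T. Parker \cite{IP}. In algebraic geometry it is due to Jun Li \cite{Jun}, and it was later recast with orbifold and logarithmic structures in \cite{AF} and \cite{Chen}. Its first purpose, in \cite{LR}, was to follow the invariants through birational surgeries. Behind this lies the question of how much of the birational geometry of a variety is remembered by its symplectic structure; see the survey \cite{TJLR}.

By the work of J. Koll\'ar \cite{Kollar} and Y. Ruan \cite{Ruan2}, uniruledness is a symplectic property. For the remaining varieties one has the following problem.

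\begin{pr}\label{pr:central}
Let $Y$ and $Y'$ be smooth projective varieties which are not uniruled and are symplectically equivalent.
\begin{enumerate}
 \item Do their minimal model programs agree in cohomology?
 \item Do they have the same canonical volume? In particular, if one is of general type, is the other?
\end{enumerate}
\end{pr}

For surfaces, even the smooth structure determines the Kodaira dimension \cite{FQ}. This fails for threefolds \cite{Ras}. The first step of the minimal model program was studied with Gromov-Witten invariants by Ruan \cite{Ruan1} in dimension three, and by J. Wi\'sniewski \cite{Wis1,Wis2} in every dimension. Wi\'sniewski observed that a Mori contraction of a smooth variety either violates the hard Lefschetz theorem, or contracts rational curves which move in a family of the expected dimension.

The later steps present two difficulties. The varieties acquire terminal singularities, which are not classified from dimension four on. Moreover, the effect of a flip on intersection numbers has to be recovered without a description of the flip.

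\subsection{The result and the plan of this paper}
Let $H$ be an ample $\Q$-divisor on $Y$. We call $(Y,H)$ {\em resolved} if the map from $Y$ to the ample model of $H+tK_Y$ is a morphism for every rational $t\geq0$. Every smooth projective variety of dimension at most four which is not uniruled has a blow-up with a resolved polarization.

Theorem \ref{thm:main} and Corollary \ref{cor:main} answer both parts of Problem \ref{pr:central} for resolved varieties of dimension at most four, when the equivalence matches the polarizations. The positive parts of the classes $H+tK$ agree for all $t$. So do the canonical volumes, the numerical Kodaira dimensions and, for varieties of general type, all sufficiently divisible plurigenera. No assumption is made on the singularities or on the flips which occur. In higher dimension the theorem holds under one more condition, stated in Definition \ref{def:shallow}, which is automatic when there are no flips.

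This falls short of a full solution of Problem \ref{pr:central}. We need both varieties to be resolved. One cannot reduce to this case by blowing up, since the centers required on $Y$ and on $Y'$ need not correspond. Remark \ref{rem:limit} shows where the argument stops in dimension five.

Section \ref{sec:resolved} describes the path of positive parts of a resolved variety. In Section \ref{sec:cohomology} we recover from the cohomology ring the exceptional divisors whose centers have codimension at least three. In Section \ref{sec:GW} we recover the others from genus zero Gromov-Witten invariants. The idea of combining these two sources is Wi\'sniewski's. We apply it to the morphism from $Y$ to each ample model, so that every computation takes place on the smooth variety $Y$.

The comparison is carried out in Section \ref{sec:comparison}. The new point is the treatment of a flip. The two complex structures propose two continuations of the path. Their mixed intersection numbers form a log-concave sequence, because each complex structure supplies one Hodge index inequality. Gromov-Witten invariants give opposite inequalities at the two ends of the sequence, so the sequence is constant.

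The appendix states the quoted results in the form in which we use them.

\subsection{Other approaches}
J. Hu, T.-J. Li and Y. Ruan \cite{HLR} used the degeneration formula to show that uniruledness is invariant under symplectic birational cobordism. H. Iritani \cite{Iritani} decomposed the quantum cohomology of a blow-up, and J. Cai \cite{Cai} has applied a symplectic version of this decomposition to irrationality. These methods compare smooth varieties with one another. In a topological direction, P. Cascini and L. Tasin \cite{CT} used the cubic form of a threefold to control its divisorial contractions. The relation between the hard Lefschetz theorem for a semiample class and the fibers of the associated morphism is due to M. de Cataldo and L. Migliorini \cite{dCM}. Lemma \ref{lem:kernel} below is a form of the Hodge index theorem of T. Luo \cite{Luo}.

\section{Resolved polarizations}\label{sec:resolved}

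\subsection{The path of positive parts}
By a {\em polarized variety} we mean a pair $(Y,H)$, where $Y$ is a smooth projective variety of dimension $n\geq2$ whose canonical divisor $K$ is pseudo-effective, and $H$ is an ample $\Q$-divisor.

For rational $t\geq0$ the divisor $H+tK$ is big, and its section ring is finitely generated. Let $Z_t$ be the $\mathrm{Proj}$ of this ring, and $f_t:Y\dashrightarrow Z_t$ the natural birational map. For $m$ sufficiently divisible put
\[
N_t=\tfrac1m\Fix|m(H+tK)|,\qquad P_t=H+tK-N_t .
\]
By Theorem \ref{thm:BCHM}, the map $t\mapsto P_t$ extends to a continuous, piecewise affine function on $[0,\infty)$. Its break points are rational, and each bounded interval contains finitely many of them.

\begin{defn}
The pair $(Y,H)$ is called {\em resolved} if every $f_t$ is a morphism. It is called {\em flip-free} if the map $Z_s\dashrightarrow Z_t$ is a morphism whenever $s\leq t$.
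\end{defn}

Since $Z_0=Y$, a flip-free pair is resolved. For a resolved pair, $P_t$ is $\Q$-linearly equivalent to the pull-back of an ample $\Q$-divisor on $Z_t$. The divisor $N_t$ is then $f_t$-exceptional. Otherwise $f_{t*}\sO_Y(m_0N_t)$ would be strictly larger than $\sO_{Z_t}$ for some $m_0$. We would get $h^0(mP_t+m_0N_t)>h^0(mP_t)$ for large divisible $m$, against the definition of $N_t$.

\begin{lem}\label{lem:step}
Let $(Y,H)$ be resolved, and let $s\geq0$ be rational. There are $\delta>0$ and birational morphisms
\[
Y\stackrel{f^+}{\longrightarrow}Z^+\stackrel{h}{\longrightarrow}Z_s,\qquad h\circ f^+=f_s,
\]
with the following properties.
\begin{enumerate}
 \item For rational $t\in(s,s+\delta)$ we have $f_t=f^+$ and $P_t=P_s+(t-s)D$, where $D$ does not depend on $t$.
 \item The morphisms $f^+$ and $f_s$ have the same exceptional divisors.
 \item The variety $Z^+$ is terminal, and $D\sim_\Q(f^+)^*K_{Z^+}$.
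 \item The locus $\Sigma_s\subset Z_s$ over which $h$ is not an isomorphism has codimension at least three. Both $Z^+$ and $Z_s$ are smooth in codimension two.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a rational $\delta$ such that $P_t$ is affine on $[s,s+\delta]$. In the open interval, $P_t$ is a positive combination of the semiample divisors $P_s$ and $P_{s+\delta}$. So $f_t$ is the Stein factorization of $(f_s,f_{s+\delta})$. This gives $f^+$, $h$ and (1).

Fix a rational $t\in(s,s+\delta)$, and consider the identity
\begin{equation}\label{eq:convex}
H+sK=\frac st\,(H+tK)+\Big(1-\frac st\Big)H .
\end{equation}
If a prime divisor $E$ does not occur in $N_t$, then by (\ref{eq:convex}) a multiple of $H+sK$ defines an embedding near the general point of $E$. Hence every $f_s$-exceptional divisor occurs in $N_t$, and so is $f^+$-exceptional. The converse is clear, and (2) follows.

The identity (\ref{eq:convex}) also gives $N_s\leq(s/t)N_t$. Therefore
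\[
K-D=\frac{N_t-N_s}{t-s}\geq\frac{N_t}{t}.
\]
Thus $K-D$ is $f^+$-exceptional, and contains each exceptional divisor with positive coefficient. The divisor $D$ is pulled back from $Z^+$, since $P_s$ and $P_t$ are. Pushing forward shows that $K_{Z^+}$ is $\Q$-Cartier with pull-back $D$. As $Y$ is smooth, this proves (3).

By (2), the exceptional locus of $h$ has dimension at most $n-2$. Its fibers have positive dimension, so $\dim\Sigma_s\leq n-3$. Terminal varieties are smooth in codimension two \cite[5.18]{KM}, and we obtain (4).
\end{proof}

\begin{defn}\label{def:shallow}
A resolved pair $(Y,H)$ is said to have {\em shallow flips} if, for every rational $s\geq 0$, no $f_s$-exceptional divisor $E$ satisfies both $f_s(E)\subset\Sigma_s$ and $\dim f_s(E)\leq n-5$.
\end{defn}

The condition is empty when $n\leq4$. It holds for flip-free pairs of any dimension, since there $h$ has an inverse and $\Sigma_s=\emptyset$.

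\subsection{Existence of resolved models}

\begin{prop}\label{prop:exist}
Let $(Y,H)$ be a polarized variety. Assume that $n\leq4$, or that $Y$ is of general type. Then there are a composition of blow-ups with smooth centers $\widetilde Y\to Y$ and an ample $\Q$-divisor $\widetilde H$ such that $(\widetilde Y,\widetilde H)$ is resolved.
\end{prop}
\begin{proof}
Consider first a single blow-up $\pi:Y_1\to Y$, with a smooth center of codimension $r\geq2$ and exceptional divisor $F$. Take a small rational $t_1>0$, so that $H+t_1K$ and $H_1=\pi^*H-(r-1)t_1F$ are ample. We have
\[
H_1+tK_{Y_1}=\pi^*(H+tK)+(r-1)(t-t_1)F .
\]
For $t<t_1$ this divisor lies on the segment from $H_1$ to the nef divisor $\pi^*(H+t_1K)$, so it is ample. For $t\geq t_1$ its ample model is $Z_t$. Hence the ample models of $(Y_1,H_1)$ are $Y_1$ and those of $(Y,H)$.

By Theorem \ref{thm:BCHM} there are only finitely many maps $f_t$. Resolve their indeterminacies by a sequence of smooth blow-ups, and polarize each stage as above. The ample models of the last pair are the $Z_t$ and the stages of the sequence, and $\widetilde Y$ maps to all of them.
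\end{proof}

\section{Exceptional divisors in cohomology}\label{sec:cohomology}

In this section and the next, $f:Y\to Z$ is a birational morphism onto a normal projective variety, $A$ is an ample $\Q$-divisor on $Z$, and $L=f^*A$. We fix $m$ such that $mA$ and $mH$ are very ample.

\subsection{The filtration by the dimension of centers}
Let $V_k(f)\subset H^2(Y)$ be the span of the $f$-exceptional prime divisors $E$ with $\dim f(E)\leq k$. Thus $V_{-1}(f)=0$, and $V(f):=V_{n-2}(f)$ is the span of all exceptional divisors.

\begin{lem}\label{lem:filtration}
Let $0\leq k\leq n-2$.
\begin{enumerate}
 \item A product of $k+1$ divisor classes pulled back from $Z$ annihilates $V_k(f)$.
 \item If $v\in V_k(f)\setminus V_{k-1}(f)$, then $v^2L^kH^{n-2-k}<0$.
 \item $V_k(f)=\{v\in V(f)\mid L^{k+1}v=0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\dim f(E)\leq k$ then $H^{2k+2}(f(E))=0$, which gives (1).

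For (2), write $v=\sum c_EE$ with $\dim f(E)\leq k$ in every term. Then $c_E\neq0$ for some $E$ with $\dim f(E)=k$. Let $T$ be the intersection of $k$ general members of $|mL|$ and $n-2-k$ general members of $|mH|$. It is a smooth connected surface, on which $f$ is generically finite. A divisor with $\dim f(E)<k$ misses $T$. A divisor with $\dim f(E)=k$ meets $T$ in a non-empty curve contracted by $f$, and the curves cut out by different divisors have no common component. So $v|_T$ is the class of a non-zero combination of contracted curves. The intersection matrix of such curves is negative definite, and (2) follows.

By (2), an element of $V_j(f)\setminus V_{j-1}(f)$ is not annihilated by $L^j$. Together with (1) this gives (3).
\end{proof}

\subsection{The kernel of the Lefschetz operator}\label{ss:surface}
Let $\overline S\subset Z$ be the intersection of $n-2$ general members of $|mA|$, and put $S=f^{-1}(\overline S)$. By Bertini's theorem $S$ is a smooth connected surface. Its class is $m^{n-2}L^{n-2}$.

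\begin{lem}\label{lem:kernel}
The kernel of $L^{n-2}:H^2(Y)\to H^{2n-2}(Y)$ is $V_{n-3}(f)$.
\end{lem}
\begin{proof}
We may assume $n\geq3$. One inclusion is Lemma \ref{lem:filtration}(1). For the other, suppose that $L^{n-2}v=0$. Then $v|_S$ is orthogonal to the image of $H^2(Y)\to H^2(S)$. This image is a sub-Hodge structure containing an ample class, so the intersection form is non-degenerate on it. Hence $v|_S=0$.

Let $B\subset Z$ be the closed set over which the fibers of $f$ have dimension at least two, and put $U=Y\setminus f^{-1}(B)$. We have $\dim B\leq n-3$, so $S\subset U$. The morphism from $U$ to projective space defined by $|mL|$ has fibers of dimension at most one, and the one-dimensional fibers lie over a set of dimension at most $n-2$. By Theorem \ref{thm:GM}, the restriction $H^2(U)\to H^2(S)$ is injective. Therefore $v|_U=0$, and $v$ is a combination of the divisorial components of $f^{-1}(B)$. These belong to $V_{n-3}(f)$.
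\end{proof}

\section{Gromov-Witten invariants of exceptional curves}\label{sec:GW}

We now assume in addition that $Z$ is smooth in codimension two.

\subsection{Counting curves over a general surface}
For $\beta\in H_2(Y,\Z)$ with $L\cdot\beta=0$, $K\cdot\beta=-1$ and $H\cdot\beta>0$, define
\[
n_\beta(L)=\frac1{H\cdot\beta}\int_{[\Mbar_{0,1}(Y,\beta)]^{\vir}}\ev^*(L^{n-2}H).
\]
Let $\sE(L)$ be the set of such $\beta$ with $n_\beta(L)\neq0$. These definitions use only the classes $L$, $K$, $H$ and the Gromov-Witten invariants of $Y$.

The surface $\overline S$ of Section \ref{ss:surface} misses the singular locus of $Z$, so it is smooth. Hence $S\to\overline S$ is a composition of blow-ups of points. Let $e_1,\dots,e_r\in H_2(S,\Z)$ be the total transforms of the exceptional curves. They satisfy $e_i\cdot e_j=-\delta_{ij}$, and they span the same lattice as the contracted curves. Write $\iota:S\to Y$ for the inclusion.

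\begin{lem}\label{lem:count}
For $\beta$ as above, $m^{n-2}n_\beta(L)$ is the number of $i$ with $\iota_*e_i=\beta$. In particular $\sE(L)=\{\iota_*e_1,\dots,\iota_*e_r\}$, and $n_\beta(L)>0$ for $\beta\in\sE(L)$.
\end{lem}
\begin{proof}
A stable map of class $\beta$ is contracted by $f$. So there is a morphism $c:\Mbar_{0,0}(Y,\beta)\to Z$ with $f\circ\ev=c\circ\pi$, where $\pi$ forgets the marked point. By the projection formula,
\[
n_\beta(L)=\int_{[\Mbar_{0,0}(Y,\beta)]^{\vir}}c^*A^{n-2}.
\]
The surface $S$ is the zero locus of a transverse section of the globally generated bundle $W=\sO_Y(mL)^{\oplus(n-2)}$, and $\pi_*\ev^*W=c^*\sO_Z(mA)^{\oplus(n-2)}$. Theorem \ref{thm:KKP} gives
\[
m^{n-2}n_\beta(L)=\sum_{\iota_*b=\beta}\deg[\Mbar_{0,0}(S,b)]^{\vir}.
\]

An effective class $b$ in this sum is contracted in $\overline S$, and $K_S\cdot b=-1$ by adjunction. Moving the centers, we deform $S$ to the blow-up of $\overline S$ at $r$ distinct points. The $e_i$ become the classes of $r$ disjoint $(-1)$-curves. There a connected curve of class $b$ lies in one of these curves, and $K_S\cdot b=-1$ forces $b=e_i$. The invariant of $e_i$ is one. This proves the formula. Finally, each $\iota_*e_i$ satisfies the three numerical conditions imposed on $\beta$.
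\end{proof}

\subsection{The corrected Lefschetz operator}
Define $\Lambda_L:H^2(Y)\to H^{2n-2}(Y)$ by
\[
\Lambda_L(v)=L^{n-2}v+\sum_{\beta\in\sE(L)}n_\beta(L)\,(v\cdot\beta)\,\beta .
\]

\begin{prop}\label{prop:kernel}
$\Ker\Lambda_L=V(f)$.
\end{prop}
\begin{proof}
Let $v\in V(f)$. Then $v|_S$ lies in the span of the $e_i$, so $v|_S=-\sum_i(v\cdot e_i)e_i$. Pushing forward to $Y$ and using Lemma \ref{lem:count}, we find $\Lambda_L(v)=0$.

For the converse, let $C\subset S$ be an irreducible contracted curve. A component of the exceptional locus of $f$ which is not a divisor has image of dimension at most $n-3$, and so misses $S$. Thus $C$ is a component of $E\cap S$ for an exceptional divisor $E$ with $\dim f(E)=n-2$. Take a resolution $\widetilde E$ of $E$, and the Stein factorization $\widetilde E\to G\to f(E)$. The components of $E\cap S$ are birational images of general fibers of $\widetilde E\to G$, so they all have the same class in $Y$. Hence $\iota_*C$ is a rational multiple of $L^{n-2}E$.

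It follows that $\sE(L)\subset L^{n-2}V(f)$. If $\Lambda_L(v)=0$, then $L^{n-2}(v-w)=0$ for some $w\in V(f)$. Lemma \ref{lem:kernel} now gives $v\in V(f)$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\subsection{Statement of the comparison theorem}

\begin{defn}
Two polarized varieties $(Y,H)$ and $(Y',H')$ are called {\em symplectically equivalent} if there is a diffeomorphism $\varphi:Y\to Y'$ such that
\begin{enumerate}
 \item $\varphi^*H'=H$ in $H^2(Y)$;
 \item the pull-back of a K\"ahler form of $Y'$ is joined to a K\"ahler form of $Y$ by a path of symplectic forms.
\end{enumerate}
\end{defn}

A symplectomorphism between K\"ahler forms in the classes $H$ and $H'$ is an example. We use $\varphi$ to identify the homology and cohomology of $Y$ and $Y'$. This identification preserves the orientation and the Chern classes. It also preserves the Gromov-Witten invariants, since the algebraic invariants agree with the symplectic ones \cite{LT,Siebert}. Objects attached to $Y'$ carry a prime.

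\begin{thm}\label{thm:main}
Let $(Y,H)$ and $(Y',H')$ be symplectically equivalent resolved pairs of dimension $n$. If $n\geq5$, assume that both have shallow flips. Then for every rational $t\geq0$ we have
\[
P_t=P'_t\qquad\mbox{and}\qquad V_k(f_t)=V_k(f'_t)\ \mbox{ for all }k
\]
in $H^2(Y)$.
\end{thm}

\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
 \item $\vol(H+tK_Y)=\vol(H'+tK_{Y'})$ for all $t\geq0$.
 \item $\vol(K_Y)=\vol(K_{Y'})$. In particular, $Y$ is of general type if and only if $Y'$ is.
 \item If $n\leq4$, or if both pairs are flip-free, then $Y$ and $Y'$ have the same numerical Kodaira dimension.
 \item If $Y$ is of general type, then $h^0(Y,mK_Y)=h^0(Y',mK_{Y'})$ for all sufficiently divisible $m$.
\end{enumerate}
\end{cor}

\subsection{Comparison of the exceptional divisors}

\begin{lem}\label{lem:sameV}
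If $P_s=P'_s$ for a rational $s\geq0$, then $V_k(f_s)=V_k(f'_s)$ for all $k$.
\end{lem}
\begin{proof}
Put $L=P_s=P'_s$. By Lemma \ref{lem:step}(4), Proposition \ref{prop:kernel} applies to both $f_s$ and $f'_s$. The operator $\Lambda_L$ is the same for $Y$ and $Y'$, so $V(f_s)=V(f'_s)$. Now apply Lemma \ref{lem:filtration}(3).
\end{proof}

\subsection{Crossing a wall}

\begin{prop}\label{prop:cross}
Under the assumptions of Theorem \ref{thm:main}, suppose that $P_s=P'_s$ for a rational $s\geq0$. Then $P_t=P'_t$ for all $t>s$ close to $s$.
\end{prop}
\begin{proof}
Put $L=P_s=P'_s$, and write $V_k$ and $V$ for the spaces common to $f_s$ and $f'_s$ given by Lemma \ref{lem:sameV}. Apply Lemma \ref{lem:step} to both pairs. For a small rational $\epsilon>0$ and $t=s+\epsilon$, set
\[
P=P_t=L+\epsilon D,\qquad P'=P'_t=L+\epsilon D',\qquad g=P-P'=\epsilon\gamma,
\]
where $\gamma=D-D'$. By Lemma \ref{lem:step}(2) we have $V(f_t)=V=V(f'_t)$. Hence
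\[
g=N'_t-N_t\in V .
\]
In particular $g$, $P$ and $P'$ are divisor classes on both $Y$ and $Y'$. The class $P$ is nef on $Y$, the class $P'$ is nef on $Y'$, and $L$ and $H$ are nef on both.

Suppose that $\gamma\neq0$, and let $k$ be such that $\gamma\in V_k\setminus V_{k-1}$. We will prove that, for small $\epsilon$,
\begin{equation}\label{eq:goal}
gPL^kH^{n-2-k}=0\qquad\mbox{and}\qquad gP'L^kH^{n-2-k}=0 .
\end{equation}
Subtracting then gives $g^2L^kH^{n-2-k}=0$, which contradicts Lemma \ref{lem:filtration}(2).

\medskip
{\em Case 1: $k=n-2$ or $k\leq n-5$.} Let $E$ be an $f_s$-exceptional divisor with $\dim f_s(E)\leq k$. If the dimension is less than $k$, then $L^kE=0$. If it equals $k$, then $f_s(E)\not\subset\Sigma_s$. This follows from Lemma \ref{lem:step}(4) when $k=n-2$, and from Definition \ref{def:shallow} when $k\leq n-5$. A multiple of $L^kE$ is then represented by a sum of fibers of $E\to f_s(E)$ over points outside $\Sigma_s$. Each of these fibers is mapped to a point by $f_t$, so $PL^kE=0$. Thus $PL^kg=0$. The same argument on $Y'$ gives $P'L^kg=0$, and (\ref{eq:goal}) holds.

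\medskip
{\em Case 2: $k=n-3$ or $k=n-4$.} Consider the four numbers
\[
a_j=P^{3-j}(P')^jL^kH^{n-3-k},\qquad j=0,1,2,3 .
\]
As $\epsilon\to0$ they tend to $L^{k+3}H^{n-3-k}$, which is positive because $L$ is nef and big. We take $\epsilon$ so small that all $a_j$ are positive.

We first claim that
\begin{equation}\label{eq:ends}
a_0\geq a_1\qquad\mbox{and}\qquad a_3\geq a_2 .
\end{equation}
By symmetry it is enough to prove the first inequality. We have
\[
a_0-a_1=gP^2L^kH^{n-3-k}.
\]
If $k=n-3$, then $P^2L^k$ is a product of $n-1$ classes pulled back from $Z_t$. It annihilates $V(f_t)$ by Lemma \ref{lem:filtration}(1), so $a_0=a_1$.

Let $k=n-4$. We apply Proposition \ref{prop:kernel} to $f_t$ and the class $P$. For $\beta\in\sE(P)$ we have $P\cdot\beta=0$, and so $g\cdot\beta=-P'\cdot\beta$. Multiplying the equation $\Lambda_P(g)=0$ by $H$ gives
\begin{equation}\label{eq:GWineq}
gP^{n-2}H=\sum_{\beta\in\sE(P)}n_\beta(P)\,(P'\cdot\beta)\,(H\cdot\beta).
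\end{equation}
Each $\beta\in\sE(P)$ carries a non-zero Gromov-Witten invariant of $Y$, hence of $Y'$. So it is the class of an effective curve in $Y'$, and $P'\cdot\beta\geq0$. Since $n_\beta(P)>0$ by Lemma \ref{lem:count}, the number (\ref{eq:GWineq}) is non-negative for every small rational $\epsilon$.

On the other hand $L^{n-3}\gamma=0$, because $\gamma\in V_{n-4}$. Expanding $P=L+\epsilon D$ therefore gives
\[
gP^{n-2}H=\binom{n-2}{2}\epsilon^3\,\gamma D^2L^{n-4}H+O(\epsilon^4),
\qquad
a_0-a_1=\epsilon^3\,\gamma D^2L^{n-4}H .
\]
The first formula shows that $\gamma D^2L^{n-4}H\geq0$, and the second then gives $a_0\geq a_1$. This proves (\ref{eq:ends}).

Next consider the form $Q(x,y)=xyPL^kH^{n-3-k}$ on the divisor classes of $Y$. We have
\[
Q(P,P)=a_0,\qquad Q(P,P')=a_1,\qquad Q(P',P')=a_2 .
\]
By Theorem \ref{thm:index}, the form $Q$ is negative semi-definite on the orthogonal complement of $P$. This gives the first of the inequalities
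\begin{equation}\label{eq:concave}
a_1^2\geq a_0a_2,\qquad a_2^2\geq a_1a_3 .
\end{equation}
The second follows in the same way on $Y'$, using the nef class $P'$.

Combining (\ref{eq:ends}) and (\ref{eq:concave}), we get
\[
a_1^2\geq a_0a_2\geq a_1a_2,\qquad a_2^2\geq a_1a_3\geq a_1a_2 .
\]
Hence $a_1=a_2$, and all these inequalities are equalities. So $a_0=a_1=a_2=a_3$.

It follows that $Q(g,P)=a_0-a_1=0$ and $Q(g,g)=a_0-2a_1+a_2=0$. An isotropic vector of a semi-definite form lies in its kernel. Thus $g$ is orthogonal to the complement of $P$ as well as to $P$, and so $Q(g,H)=0$. This is the first equation of (\ref{eq:goal}). The second follows by the same argument on $Y'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The function $t\mapsto P_t-P'_t$ is continuous and piecewise affine, and it vanishes at $t=0$. If it is not identically zero, let $s$ be the largest number such that it vanishes on $[0,s]$. Then $s$ is zero or a break point of one of the two paths, so $s$ is rational. This contradicts Proposition \ref{prop:cross}. Hence $P_t=P'_t$ for all $t$, and the second assertion follows from Lemma \ref{lem:sameV}. $\square$

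\subsection{Proof of Corollary \ref{cor:main}}
For rational $t$ we have $\vol(H+tK)=P_t^n$. This gives (1), by continuity of the volume. Dividing by $t^n$ and letting $t\to\infty$ gives (2).

In the situations of (3) and (4), the path $P_t$ is affine for $t\gg0$. For $n\leq4$ and for varieties of general type, this is part of Theorem \ref{thm:BCHM}. For a flip-free pair, the Picard number of $Z_t$ drops each time the model changes. So $f_t$ is eventually constant, and then $P_t=f_t^*f_{t*}(H+tK)$ is affine.

Let $D$ be the final slope of the path. By Lemma \ref{lem:step} it is the pull-back of $K_Z$ under a birational morphism onto a terminal variety $Z$. It is nef, being the limit of $P_t/t$. So $Z$ is a minimal model of $Y$, not necessarily $\Q$-factorial. The numerical Kodaira dimension of $Y$ is the largest $j$ with $D^jH^{n-j}\neq0$. By Theorem \ref{thm:main} the final slopes $D$ and $D'$ agree, and (3) follows.

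Assume that $Y$ is of general type, and let $m\geq2$ be such that $mK_Z$ is Cartier. The variety $Z$ is terminal, so its singularities are rational. By the Kawamata-Viehweg vanishing theorem and Riemann-Roch,
\[
h^0(Y,mK_Y)=h^0(Z,mK_Z)=\chi(Z,mK_Z)=\int_Ye^{mD}\,\mathrm{td}(Y).
\]
The right side is the same for $Y'$. This proves (4). $\square$

\begin{rem}\label{rem:limit}
The assumption of shallow flips is used only in Case 1 of Proposition \ref{prop:cross}. Without it, one would need the inequality $gP^2L^kH^{n-3-k}\geq0$ also for $k\leq n-5$. The curves in (\ref{eq:GWineq}) lie over centers of codimension two in $Z_t$, and they give this inequality only for $k=n-4$. We do not know whether it holds in general.
\end{rem}

\appendix

\section{Prerequisites}

\subsection{Adjoint divisors}

\begin{thm}\label{thm:BCHM}
Let $(Y,H)$ be a polarized variety.
\begin{enumerate}
 \item For rational $t\geq0$, the section ring of $H+tK$ is finitely generated. Each interval $[0,T]$ with $T$ rational has a finite subdivision with rational end points, such that $N_t$ is affine on each closed piece and $f_t$ is constant on each open piece.
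 \item If $n\leq4$, or if $Y$ is of general type, then there is such a finite subdivision of $[0,\infty)$.
\end{enumerate}
\end{thm}

Part (1), and part (2) for varieties of general type, follow from \cite[1.1.5 and 1.1.9]{BCHM} and \cite[4.1]{ELMNP}. For $n\leq4$, the minimal model program with scaling of $H$ terminates by \cite[5-1-15]{KMM}. Its last variety is a minimal model of $K+\lambda H$ for all small $\lambda\geq0$, which gives (2).

\subsection{The Hodge index and Lefschetz theorems}

\begin{thm}\label{thm:index}
Let $M_1,\dots,M_{n-2}$ be nef $\Q$-divisors on a smooth projective variety of dimension $n$. The form $(x,y)\mapsto xyM_1\cdots M_{n-2}$ on the space of divisor classes has at most one positive eigenvalue.
\end{thm}

For ample $M_i$ this is the Hodge index theorem on a complete intersection surface, and the nef case is a limit of the ample one. The inequalities (\ref{eq:concave}) are of Khovanskii-Teissier type; see \cite[1.6]{Laz}.

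\begin{thm}\label{thm:GM}
Let $U$ be a smooth connected variety of dimension $n\geq3$, and let $p:U\to\PP^N$ be a morphism whose fibers have dimension at most one. Assume that the one-dimensional fibers lie over a set of dimension at most $n-2$. If $S$ is the preimage of a general linear subspace of codimension $n-2$, then the pair $(U,S)$ is $2$-connected. In particular, $H^2(U)\to H^2(S)$ is injective.
\end{thm}

This is a case of the Lefschetz theorem with large fibers of M. Goresky and R. MacPherson \cite[II.1.1]{GM}.

\subsection{Virtual classes of zero loci}

\begin{thm}[\cite{KKP}]\label{thm:KKP}
Let $W$ be a globally generated vector bundle on a smooth projective variety $Y$, and let $\iota:S\to Y$ be the zero locus of a transverse section. Let $\pi:\Mbar_{0,1}(Y,\beta)\to\Mbar_{0,0}(Y,\beta)$ be the forgetful map, where $\beta\neq0$. Then
\[
\sum_{\iota_*b=\beta}\iota_*[\Mbar_{0,0}(S,b)]^{\vir}=c_{\mathrm{top}}(\pi_*\ev^*W)\cap[\Mbar_{0,0}(Y,\beta)]^{\vir}.
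\]
\end{thm}

\end{document}
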